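\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\re}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Exact Penalization for\\ Generalized Nash Equilibrium Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ba and Pang proved that, under a Slater condition, shared convex inequalities and linear equations in a generalized Nash equilibrium problem (GNEP) can be replaced by a finite $\ell_q$ penalty, $1<q<\infty$. We give a short, self-contained proof. From any infeasible point we exhibit a segment along which all constraint violations shrink by at least a common factor, and we add the players' optimality conditions along it. The proof needs no convexity of the costs and gives an explicit penalty threshold. We also reprove the companion theorems on strong descent and on non-shared constraints. The former needs a regularity condition that its original statement omits.
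\end{abstract}

\section{Introduction}

In a GNEP, a model that goes back to Debreu \cite{Debreu}, the strategies open to a player depend on the choices of the others. Penalization moves these coupled constraints into the costs and leaves an ordinary Nash equilibrium problem (NEP). The question is whether some finite penalty parameter makes every equilibrium of the NEP an equilibrium of the GNEP.

For a single optimization problem, answers are given by Clarke's principle \cite[Proposition~2.4.3]{Clarke} and by the descent conditions of Demyanov, Di Pillo and Facchinei \cite{DDF}. For games with coupled inequalities, penalty methods were developed in \cite{FP,FK,FL,KS}. More recently, \cite{TLB} used a Slater error bound to compute variational equilibria, and \cite{RTE} studied limits of penalized equilibria in games that may be infeasible.

Ba and Pang \cite{BP} admit equations as well as inequalities. (Our numbering and comments refer to their arXiv version of November 2018.) The most demanding of their main results is Theorem~10, on shared constraints with a Slater point. They derive it from an abstract descent theorem (Theorem~5) and a descent direction constructed in Lemma~9. That construction makes \emph{each} violated constraint improve at a uniform rate. To do so it lists the sign patterns of the $p$ equations, of which there can be $3^p$, and solves a max--min problem for each. It then passes to the residual through the gradient formula for the $\ell_q$ norm and a comparison of norms.

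Our observation is that a constraint need only improve \emph{in proportion to its violation}. One linear formula gives such a direction, and the residual then decreases simply because a norm is monotone and homogeneous. The sign patterns, max--min problems, gradient formula, norm comparison and abstract theorem all drop out. The complete proof consists of Lemma~\ref{lm:deviation} and the three steps under Theorem~\ref{th:slater}.

The ingredients have precedents. Moving toward a point whose constraint values oppose the current violations is the device behind Robinson's error bound \cite{Robinson}. Adding the players' first-order conditions for a smooth shared penalty is done in \cite{BP}; see also \cite{KS}. Indeed, a second proof of Theorem~10 can be assembled from Robinson's bound and Proposition~6 and Theorem~5 of \cite{BP}. That route constructs a feasible point, estimates the distance to it, and converts the estimate back into a descent rate by convexity of the residual. We read the rate directly from the segment and need none of these steps.

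We also treat Theorems~5 and~11 of \cite{BP}. Their original proofs are short, so the gain there is modest. The exactness assertions, Theorems~10(b) and~11(b), are proved with no added hypothesis. Theorem~5 and the existence assertions, Theorems~10(a) and~11(a), are false if read literally. We give counterexamples and prove them under the regularity that the original arguments use tacitly.

\section{Preliminary Discussion and Review}

\subsection{The GNEP}

Player $\nu\in[N]=\{1,\dots,N\}$ has a nonempty closed private set $C^\nu\subseteq\re^{n_\nu}$. Put $C=\prod_\nu C^\nu\subseteq\re^n$, and write $x^{-\nu}$ for the rivals' strategies. An equilibrium of the GNEP $(C,X;\theta)$ is a point $x$ such that, for each $\nu$, the strategy $x^\nu$ minimizes $\theta_\nu(\bullet,x^{-\nu})$ over $C^\nu\cap X^\nu(x^{-\nu})$. A point $x\in C$ is \emph{feasible} if $x^\nu\in X^\nu(x^{-\nu})$ for all $\nu$. The constraints are \emph{shared} if $X^\nu(x^{-\nu})=\{y^\nu\mid (y^\nu,x^{-\nu})\in D\}$ for one closed set $D$. We then write $(C,D;\theta)$.

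We assume throughout that there is $L>0$ such that, for all $x\in C$ and $\nu\in[N]$,
\begin{equation}\label{eq:lip}
|\theta_\nu(y^\nu,x^{-\nu})-\theta_\nu(x)|\le L\,\|y^\nu-x^\nu\|_2
\quad\text{for all $y^\nu\in C^\nu$ near $x^\nu$}.
\end{equation}
Each of the three theorems of \cite{BP} assumes at least this much.

\subsection{Relevant concepts}

A \emph{residual function} for player $\nu$ is a function $r_\nu:\re^n\to\re_+$ such that, for $x\in C$, we have $r_\nu(x)=0$ exactly when $x^\nu\in X^\nu(x^{-\nu})$. For shared constraints all players use the same residual $r$.

Fix $q\in(1,\infty)$. The \emph{$\ell_q$ residual} of a system $g\le0$, $h=0$ is
\[
r(x)=\|(g^+(x),h(x))\|_q,\qquad g^+=\max(g,0).
\]
The functions $t\mapsto(t^+)^q$ and $t\mapsto|t|^q$ are differentiable, with derivative zero wherever they vanish. Hence, if $g$ and $h$ are differentiable, then $r$ is differentiable wherever it is positive.

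Vector inequalities are componentwise, $\rint$ denotes relative interior, and $\diam$ denotes Euclidean diameter. We write $f'(x;d)=\lim_{t\downarrow0}[f(x+td)-f(x)]/t$. The tangent cone $\mathcal T(x;S)$ consists of the limits of $(y_k-x)/\tau_k$ with $y_k\in S$ and $\tau_k\downarrow0$.

\subsection{Partial exact penalization}

In the \emph{penalized NEP} with parameter $\rho>0$, player $\nu$ minimizes $\theta_\nu+\rho\,r_\nu$ over $C^\nu$. We use only the following facts about its equilibria.

\begin{lemma}\label{lm:deviation}
Let $x$ be an equilibrium of the penalized NEP.
\begin{itemize}
\item[(a)] If $x$ is feasible, then it is an equilibrium of the GNEP.
\item[(b)] For all $y^\nu\in C^\nu$ near $x^\nu$, we have $\rho\,[r_\nu(x)-r_\nu(y^\nu,x^{-\nu})]\le L\|y^\nu-x^\nu\|_2$.
\item[(c)] If $C^\nu$ is convex and $r_\nu(\bullet,x^{-\nu})$ is differentiable at $x^\nu$, then
\[
-\rho\,\nabla_{x^\nu}r_\nu(x)^\T(y^\nu-x^\nu)\le L\,\|y^\nu-x^\nu\|_2\qquad\text{for all }y^\nu\in C^\nu .
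\]
\end{itemize}
\end{lemma}

\begin{proof}
Equilibrium means that
\[
\rho\,[r_\nu(x)-r_\nu(y^\nu,x^{-\nu})]\le\theta_\nu(y^\nu,x^{-\nu})-\theta_\nu(x)\qquad\text{for all }\nu\text{ and }y^\nu\in C^\nu.
\]
If $x$ is feasible and $y^\nu\in X^\nu(x^{-\nu})$, the left side is zero, which gives (a). Bounding the right side by \eqref{eq:lip} gives (b). For (c), apply (b) to $x^\nu+t(y^\nu-x^\nu)$, divide by $t$, and let $t\downarrow0$.
\end{proof}

\section{Two Illustrative Examples}

The first example shows the idea of the main proof.

\begin{example}
Let $C=[-1,1]^2$ and $h(x)=x$, with no inequalities and $q=2$. From $x=(1,\delta)$, where $0<\delta\le1$, move toward $y=-x/\|x\|_2\in C$. The violation of the second equation falls at a rate of at most $2\delta$, so there is no uniform rate for individual constraints. But at $x+t(y-x)$, for small $t>0$, both violations have been multiplied by $1-t-t/\|x\|_2$. The residual $\|x\|_2$ therefore falls at a rate of at least $1$. The same formula for $y$ serves all eight nonzero sign patterns of $h(x)$. \hfill$\Box$
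\end{example}

The second example shows that a derivative along a tangent line may say nothing about the values of $r$ on $C$.

\begin{example}\label{eg:tangent}
Take one player with $\theta=0$, $C=\{(\sigma,\sigma^2)\mid0\le\sigma\le1\}$ and $D=\{(2,2)\}$. Let $r(0)=1$ and
\[
r(x)=\Bigl|\,1-x_1+\frac{4x_1^3x_2}{x_1^4+x_2^2}\,\Bigr|\qquad(x\ne0).
\]
The fraction is $O(t^2)$ at $x=td$ for each fixed $d\neq0$, so $r'(0;d)=-d_1$. Elsewhere $r$ is the absolute value of a smooth function. Thus $r$ is directionally differentiable everywhere.

On $C$ we have $r(\sigma,\sigma^2)=1+\sigma$. Take the tangent vector $d=(1,0)$ at the origin, and $d=-(1,2\sigma)$ at the other points of $C$. In both cases $r'(x;d)=-1\le-\|d\|_2/\sqrt5$. All hypotheses of \cite[Theorem~5]{BP} hold, since that theorem does not require $C\cap D\neq\emptyset$. Yet the origin is an infeasible equilibrium of the penalized NEP for every $\rho$. \hfill$\Box$
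\end{example}

\section{Main Results for the GNEP $(C,D;\theta)$}

\subsection{Strong descent}

Call the derivative $r(\bullet,x^{-\nu})'(x^\nu;d^\nu)$ \emph{attained in $C^\nu$} if there are $y_k\in C^\nu$ and $\tau_k\downarrow0$ with
\[
\frac{y_k-x^\nu}{\tau_k}\to d^\nu
\quad\text{and}\quad
\frac{r(y_k,x^{-\nu})-r(x)}{\tau_k}\to r(\bullet,x^{-\nu})'(x^\nu;d^\nu).
\]
This is automatic for tangent directions if $r(\bullet,x^{-\nu})$ is differentiable at $x^\nu$ or Lipschitz near $x^\nu$, and so for every convex residual. It is also automatic if $C^\nu$ is a polyhedron.

The next result is \cite[Theorem~5]{BP} with this condition, which Example~\ref{eg:tangent} shows cannot be omitted. The costs are no longer required to have directional derivatives. The result is not used later.

\begin{theorem}\label{th:descent}
Let $r$ be a directionally differentiable shared residual, and let $\alpha,\alpha'>0$. Suppose that each $x\in C\setminus D$ satisfies one of the following, with the partial derivatives shown attained in the sets $C^\nu$:
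\begin{itemize}
\item[(a)] $r(\bullet,x^{-\nu})'(x^\nu;d^\nu)\le-\alpha'\|d^\nu\|_2$ for some $\nu$ and some nonzero $d^\nu\in\mathcal T(x^\nu;C^\nu)$;
\item[(b)] $\sum_\nu r(\bullet,x^{-\nu})'(x^\nu;d^\nu)\le r'(x;d)\le-\alpha\|d\|_2$ for some nonzero $d\in\mathcal T(x;C)$.
\end{itemize}
If $\rho>L\max(1/\alpha',\sqrt N/\alpha)$, then every equilibrium of the penalized NEP is an equilibrium of the GNEP.
\end{theorem}

\begin{proof}
Suppose that a penalized equilibrium $x$ lies outside $D$. Apply Lemma~\ref{lm:deviation}(b) to $y_k$, divide by $\tau_k$, and pass to the limit. This gives $-\rho\,r(\bullet,x^{-\nu})'(x^\nu;d^\nu)\le L\|d^\nu\|_2$. In case (a) we get $\rho\alpha'\le L$. In case (b), summing over $\nu$ gives $\rho\alpha\le L\sqrt N$. Both are excluded, so $x\in D$ and Lemma~\ref{lm:deviation}(a) applies.
\end{proof}

\subsection{Shared finitely representable sets}

We come to the main theorem, which contains \cite[Theorem~10(b)]{BP}.

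\begin{theorem}\label{th:slater}
Let each $C^\nu$ be compact and convex. Let $D=\{x\mid g(x)\le0,\ h(x)=0\}$, where each $g_i:\re^n\to\re$ is convex and differentiable and $h(x)=Ax-b$. Let $r$ be the $\ell_q$ residual, $1<q<\infty$. Suppose that some $\bar x\in\rint C$ satisfies $g(\bar x)<0$ and $h(\bar x)=0$. Then there is $\varepsilon>0$, independent of the costs, such that for
\begin{equation}\label{eq:threshold}
\rho>\frac L\varepsilon\sum_{\nu\in[N]}\diam C^\nu
\end{equation}
every equilibrium of the penalized NEP is an equilibrium of the GNEP $(C,D;\theta)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the constant.} Let $V$ be the linear span of $C-\bar x$. Choose a linear map $B:AV\to V$ with $ABu=u$, by choosing preimages of a basis of $AV$. Since $\bar x\in\rint C$, $g(\bar x)<0$ and $g$ is continuous, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:margin}
u\in AV,\ \|u\|_q\le\varepsilon
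\quad\Longrightarrow\quad
\bar x-Bu\in C\ \text{ and }\ g_i(\bar x-Bu)\le-\varepsilon\ \text{ for all }i.
\end{equation}

\emph{Step 2: the direction.} Let $x\in C\setminus D$, and note that $h(x)=A(x-\bar x)\in AV$. Put
\[
s=\varepsilon/r(x),\qquad y=\bar x-sBh(x).
\]
Both $s\|h(x)\|_q$ and $s\,g_i^+(x)$ are at most $s\,r(x)=\varepsilon$. So \eqref{eq:margin} and the choice of $B$ give
\[
y\in C,\qquad g(y)\le-s\,g^+(x),\qquad h(y)=-s\,h(x).
\]
Let $x_t=(1-t)x+ty$, with $t>0$ so small that $1-t-ts\ge0$. As $g$ is convex and $h$ is affine,
\[
g(x_t)\le(1-t-ts)\,g^+(x),\qquad h(x_t)=(1-t-ts)\,h(x).
\]
Taking positive parts in the first relation and then norms, we obtain $r(x_t)\le(1-t-ts)\,r(x)\le r(x)-t\varepsilon$. Hence $\nabla r(x)^\T(y-x)\le-\varepsilon$.

\emph{Step 3: the sum.} If this $x$ were a penalized equilibrium, Lemma~\ref{lm:deviation}(c) would give
\[
\rho\,\varepsilon\le-\rho\,\nabla r(x)^\T(y-x)
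=\sum_\nu-\rho\,\nabla_{x^\nu}r(x)^\T(y^\nu-x^\nu)
\le L\sum_\nu\diam C^\nu,
\]
contrary to \eqref{eq:threshold}. So every penalized equilibrium lies in $D$, and Lemma~\ref{lm:deviation}(a) applies.
\end{proof}

\noindent{\bf The threshold.} Any $\varepsilon$ satisfying \eqref{eq:margin} will do, and the right side of \eqref{eq:threshold} cannot be multiplied by a universal constant less than $1$. To see this, take $C^\nu=[0,1]$, $\theta_\nu(x)=-x^\nu$ and $g(x)=\sum_\nu x^\nu-N+\delta$, with $0<\delta<N/2$ and no equations. The point $\bar x=(\delta/N,\dots,\delta/N)$ allows $\varepsilon=N-2\delta$, so the threshold $N/(N-2\delta)$ tends to $1$ as $\delta\downarrow0$. For $\rho=1$, however, $(1,\dots,1)$ is an infeasible penalized equilibrium.

\medskip
\noindent{\bf Existence.} Theorem~10(a) of \cite{BP} adds that the penalized NEP has an equilibrium when each $\theta_\nu(\bullet,x^{-\nu})$ is convex. As there, this is a direct use of the classical existence theorem \cite[Theorem~1]{Rosen}: a game with nonempty compact convex strategy sets has an equilibrium if each cost is continuous on $C$ and convex in the player's own variable. Since $r$ is continuous and convex, that theorem applies for every $\rho>0$, provided each $\theta_\nu$ is continuous on $C$.

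This proviso is not stated in \cite{BP}, but it is needed. Let $C=[0,1]^2$, $g\equiv-1$ and $h\equiv0$. Let $\theta_1(x)=|x^1-f(x^2)|$ and $\theta_2(x)=|x^2-x^1|$, where $f$ is the indicator function of $[0,\frac12)$. An equilibrium would give a fixed point of $f$, and $f$ has none.

\section{Non-Shared Finitely Representable Sets}

Now let $X^\nu(x^{-\nu})=\{x^\nu\mid g^\nu(x)\le0,\ h^\nu(x)=0\}$, with $g^\nu$ and $h^\nu$ differentiable in $x^\nu$. Let $r_\nu$ be the $\ell_q$ residual of this system, $1<q<\infty$. The following result contains \cite[Theorem~11(b)]{BP}.

\begin{theorem}
Let each $C^\nu$ be compact and convex, and let $\alpha>0$. Suppose that for each infeasible $x\in C$ there are a player $\nu$ with $r_\nu(x)>0$ and a point $y^\nu\in C^\nu$ such that
\[
\begin{aligned}
\nabla_{x^\nu}g_i^\nu(x)^\T(y^\nu-x^\nu)&\le-\alpha&&\text{if }g_i^\nu(x)>0,\\
(\sgn h_j^\nu(x))\,\nabla_{x^\nu}h_j^\nu(x)^\T(y^\nu-x^\nu)&\le-\alpha&&\text{if }h_j^\nu(x)\ne0.
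\end{aligned}
\]
If $\rho>(L/\alpha)\max_\nu\diam C^\nu$, then every equilibrium of the penalized NEP is an equilibrium of the GNEP $(C,X;\theta)$.
\end{theorem}

\begin{proof}
Suppose that a penalized equilibrium $x$ is infeasible, and take $\nu$ and $y^\nu$ as above. Put $R=r_\nu(x)$. Let $v_k\in(0,R]$ be the sizes of the nonzero violations of player $\nu$, so that $\sum_kv_k^q=R^q$. Differentiating $r_\nu^q/q$, to which the satisfied constraints contribute nothing, gives
\[
R^{q-1}\,\nabla_{x^\nu}r_\nu(x)^\T(y^\nu-x^\nu)\le-\alpha\sum_kv_k^{q-1}\le-\frac\alpha R\sum_kv_k^q=-\alpha R^{q-1}.
\]
Lemma~\ref{lm:deviation}(c) now yields $\rho\alpha\le L\diam C^\nu$, which is excluded. So $x$ is feasible, and Lemma~\ref{lm:deviation}(a) applies.
\end{proof}

The existence assertion \cite[Theorem~11(a)]{BP} follows as before when $h^\nu$ is affine and the functions $\theta_\nu$ and $g_i^\nu$ are continuous on $C$ and convex in $x^\nu$.

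\medskip
\noindent{\bf Conclusion.} At a penalized equilibrium, no player can reduce the residual faster than $L/\rho$ per unit of distance. Under the Slater condition, one explicit joint move shrinks all violations proportionally and reduces the residual at a fixed rate. Because the $\ell_q$ residual is differentiable at infeasible points, that rate is the sum of the players' individual rates. For large $\rho$ these facts are incompatible, so no penalized equilibrium is infeasible.

\begin{thebibliography}{99}

\bibitem{BP}
Q.~Ba and J.-S.~Pang.
\newblock Exact penalization of generalized Nash equilibrium problems.
\newblock arXiv:1811.10674, 2018. Journal version: {\sl Operations Research} 70(3):1448--1464, 2022.

\bibitem{Clarke}
F.~H.~Clarke.
\newblock {\sl Optimization and Nonsmooth Analysis}.
\newblock Wiley, New York, 1983.

\bibitem{Debreu}
G.~Debreu.
\newblock A social equilibrium existence theorem.
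\newblock {\sl Proceedings of the National Academy of Sciences} 38(10):886--893, 1952.

\bibitem{DDF}
V.~F.~Demyanov, G.~Di~Pillo, and F.~Facchinei.
\newblock Exact penalization via Dini and Hadamard conditional derivatives.
\newblock {\sl Optimization Methods and Software} 9(1--3):19--36, 1998.

\bibitem{FK}
F.~Facchinei and C.~Kanzow.
\newblock Penalty methods for the solution of generalized Nash equilibrium problems.
\newblock {\sl SIAM Journal on Optimization} 20(5):2228--2253, 2010.

\bibitem{FL}
F.~Facchinei and L.~Lampariello.
\newblock Partial penalization for the solution of generalized Nash equilibrium problems.
\newblock {\sl Journal of Global Optimization} 50(1):39--57, 2011.

\bibitem{FP}
F.~Facchinei and J.-S.~Pang.
\newblock Exact penalty functions for generalized Nash problems.
\newblock In {\sl Large-Scale Nonlinear Optimization}, pages 115--126. Springer, 2006.

\bibitem{KS}
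C.~Kanzow and D.~Steck.
\newblock Augmented Lagrangian methods for the solution of generalized Nash equilibrium problems.
\newblock {\sl SIAM Journal on Optimization} 26(4):2034--2058, 2016.

\bibitem{RTE}
A.~Reulke, M.~Touati, and R.~El-Azouzi.
\newblock Equilibrium and infeasibility: a new solution concept for games.
\newblock arXiv:2606.25707, 2026.

\bibitem{Robinson}
S.~M.~Robinson.
\newblock An application of error bounds for convex programming in a linear space.
\newblock {\sl SIAM Journal on Control} 13(2):271--273, 1975.

\bibitem{Rosen}
J.~B.~Rosen.
\newblock Existence and uniqueness of equilibrium points for concave $n$-person games.
\newblock {\sl Econometrica} 33(3):520--534, 1965.

\bibitem{TLB}
T.~Tatarenko, P.~Latafat, and A.~Bemporad.
\newblock A hierarchical variational inequality approach to generalized Nash equilibrium seeking with nonlinear shared constraints.
\newblock arXiv:2611.10172, 2026.

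\end{thebibliography}
\end{document}
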